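\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbe}{\mathbb{E}}
\newcommand{\ep}{\epsilon}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\textd}{\,\mathrm{d}}
\DeclareMathOperator{\vol}{vol}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Equilibria that survive a perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \emph{$\sigma$--perturbation} of a finite normal--form game gives each strategy of each player an independent random bonus of size at most $\sigma$. We determine the largest possible expected number of Nash equilibria of a perturbed game with $n$ players and a fixed number $m$ of strategies: it is $\Theta(\min\{n,\log(2/\sigma)\})^{n(m-1)}$. The same estimate yields an algorithm that finds an $\ep$--equilibrium of any game of size $N$, perturbed or not, in expected time $\ep^{-2}N^{O(\log\log(4/\ep))}$. The proof combines self--purification with B\'ezout's theorem.
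\end{abstract}

\maketitle

\section{Introduction}

Multiplicity is a standard complaint against Nash equilibrium, and it grows quickly with the number of players. McKelvey and McLennan \cite{MM} exhibit games with $n$ players and two strategies each that have about $n!/e$ regular equilibria, more than any polynomial in the size of the payoff table. Regular equilibria survive all sufficiently small changes in the payoffs. But payoffs are only known to some precision, and one would like to know how many equilibria can survive a change of a given size.

This paper answers that question in the framework of smoothed analysis \cite{ST}. An adversary picks the game, and then every strategy of every player receives an independent bonus, uniform in $[-\sigma,\sigma]$. Attias, Dagan, Daskalakis, Yao and Zampetakis \cite{ADDYZ} study perturbations of this kind, and solve the perturbed game with $n$ players and $m$ strategies in an expected time whose leading factor is $(Cm/\sigma)^{mn}$. Their bound leaves open the true dependence on the noise. Is a factor of $1/\sigma$ for each player unavoidable, or is a single polynomial factor in $1/\sigma$ enough? For the number of equilibria we show that neither is the case. Each of the $n(m-1)$ dimensions of the space of mixed profiles contributes a factor of order at most $\log(1/\sigma)$ (Theorem~\ref{yes}), and for fixed $m$ there are games in which it contributes that much (Theorem~\ref{no}).

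The result also bears on computation in games that are not perturbed. Fix $m$, and let $N=nm^n$ be the size of the game. Improving on Lipton, Markakis and Mehta \cite{LMM}, Babichenko, Barman and Peretz \cite{BP,BBP} find an $\ep$--equilibrium by searching a grid with $O(\ep^{-2}\log(n/\ep))^{n(m-1)}$ points. The question whether time polynomial in $N$ suffices is discussed in \cite{BP,AB}. Since an equilibrium of a $\sigma$--perturbation is a $2\sigma$--equilibrium, a bound like that of \cite{ADDYZ} removes $n$ from the base and leads to time $N^{O(\log(2/\ep))}$. Both approaches pay a power of $1/\ep$ for every player. We pay a power of $\log(1/\ep)$, which lowers the exponent of $N$ to $O(\log\log(4/\ep))$ (Theorem~\ref{algorithm}).

Our starting point is the \emph{self--purification} argument of Kalai \cite{Kal}, in the form given by Azrieli and Shmaya \cite{AS}. They draw a pure profile from a mixed equilibrium, and use concentration of measure to show that in a Lipschitz game no payoff moves by much. We draw $32$ profiles and average them. In an arbitrary game this average is far too coarse to reproduce the payoffs to accuracy $\sigma$. However, the \emph{Taylor polynomials} of degree $\log(2/\sigma)$ at the average do reproduce them, together with their gradients. There are only exponentially many possible averages, and solutions of polynomial equations are counted by B\'ezout's theorem.

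Several other ingredients are borrowed. Counting by polynomial approximation is Yomdin's method \cite{Yom}; what the random choice of the center adds is that the mesh of the grid of centers need not shrink with $n$. Averages of samples come from \cite{LMM,BBP}, and the observation that a bounded number of samples serves most of the players is due to Arieli and Babichenko \cite{AB}. McLennan \cite{McL} used an integral formula to count the equilibria of random games, and the homotopy method under random perturbations is analyzed in \cite{ADDYZ}.

Section~\ref{sec-main} states the results. The upper bound and the example that matches it are in Sections~\ref{sec-yes} and~\ref{sec-no}. Section~\ref{sec-alg} gives the algorithm for games with two strategies, and Section~\ref{sec-many} extends it to larger strategy sets.

\section{Main results}\label{sec-main}

Let $m\ge2$. We denote by $\cG(n,m)$ the set of games with $n$ players, $m$ strategies for each player and payoffs in $[0,1]$. The \emph{size} of such a game is $N=nm^n$. A mixed profile is a \emph{well--supported $\ep$--equilibrium} if every strategy that is played with positive probability is within $\ep$ of a best response. Such a profile is in particular an $\ep$--equilibrium in the usual sense. Logarithms are to base $2$.

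\begin{definition}
For $G\in\cG(n,m)$ and $\xi\in\bbr^{nm}$, let $G^\xi$ be the game in which player $i$ receives the additional payoff $\xi_{i,a}$ whenever she plays $a$. For $0<\sigma\le1$, let $\nu(G,\sigma)$ be the expected number of Nash equilibria of $G^\xi$ when the $\xi_{i,a}$ are independent and uniform in $[-\sigma,\sigma]$.
\end{definition}

Both of our bounds are expressed through
\[\ell=\ell(n,m,\sigma)=\min\bigl\{nm,\ \lceil\log(2/\sigma)\rceil\bigr\}.\]

\begin{theorem}\label{yes}
Every $G\in\cG(n,m)$ satisfies $\nu(G,\sigma)\le(14000\,\ell)^{n(m-1)}$.
\end{theorem}

\begin{remark}
The proof does not use the fact that the intervals are centered at zero. The normal density with standard deviation $\sigma$ is at most $4$ times its convolution with the uniform density on $[-\sigma,\sigma]$. Hence the theorem holds for normal bonuses as well, with a larger constant.
\end{remark}

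The next theorem shows that only the constant can be improved. Its equilibria survive every perturbation of size $\sigma$, not just a typical one.

\begin{theorem}\label{no}
For every $m\ge2$ there is $c>0$ with the following property. For all $n$ and $\sigma$ there is $G\in\cG(n,m)$ such that $G^\xi$ has at least $(c\,\ell)^{n(m-1)}$ equilibria for every $\xi\in[-\sigma,\sigma]^{nm}$.
\end{theorem}

\begin{corollary}
Fix $m$. Then $\nu(G,\sigma)\le N^{O(\log\log(4/\sigma))}$ for all $G\in\cG(n,m)$, but $\nu(G,\sigma)$ is not bounded by any polynomial in $N$ and $1/\sigma$.
\end{corollary}
\begin{proof}
The first assertion is Theorem~\ref{yes}. For the second take $\sigma=2^{-n}$ in Theorem~\ref{no}. Then $1/\sigma\le N$ and $\ell\ge n$, so there are $N^{\Omega(\log\log N)}$ equilibria.
\end{proof}

\begin{theorem}\label{algorithm}
There are an absolute constant $C$ and a randomized algorithm which, given $G\in\cG(n,m)$ and $0<\ep\le1$, always outputs a well--supported $\ep$--equilibrium of $G$. Apart from reading the payoffs, it runs in expected time
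\[\ep^{-2}\bigl(C\log(2m/\ep)\bigr)^{n(m-1)}.\]
For fixed $m$ this is $\ep^{-2}N^{O(\log\log(4/\ep))}$.
\end{theorem}

\begin{remark}
Theorem~\ref{no} rules out smoothed polynomial time for listing all the equilibria. It says nothing about finding one of them. We do not know whether an $\ep$--equilibrium can be found in time polynomial in $N$ and $1/\ep$.
\end{remark}

\section{Proof of Theorem~\ref{yes}}\label{sec-yes}

A function on $[-1,1]^d$ is \emph{multi--affine} if it is affine in each coordinate separately. Expected payoffs are functions of this kind. For $S\subseteq\{1,\dots,d\}$ we write $z^S=\prod_{j\in S}z_j$. For $x\in(-1,1)^d$ put $v_j=1-x_j^2$, and define the norm
\[\|a\|_x=\Bigl(\sum_jv_ja_j^2\Bigr)^{1/2}\le\|a\|_2.\]
Let $s$ be a vector of independent signs with $\bbe s=x$, so that $s_j$ has variance $v_j$. If $f$ is multi--affine and $|f|\le1$, expand $f(z)=\sum_Sa_S(z-x)^S$. The random variables $(s-x)^S$ are orthogonal, and therefore
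\begin{equation}\label{parseval}
\sum_Sa_S^2\,v^S=\bbe f(s)^2\le1.
\end{equation}
In particular $\|\nabla f(x)\|_x\le1$. This inequality, which holds in every game, takes the place of the Lipschitz assumption of \cite{AS}. The following lemma is our version of self--purification.

\begin{lemma}\label{taylor}
Let $f$ be multi--affine with $|f|\le1$ on $[-1,1]^d$, let $x\in(-1,1)^d$, and let $y$ be the average of $32$ independent copies of $s$. Let $T_y$ be the Taylor polynomial of $f$ of degree $D$ at $y$. Then
\[\bbe\Bigl[\,|f(x)-T_y(x)|+\|\nabla f(x)-\nabla T_y(x)\|_x\Bigr]\le2^{1-D}.\]
\end{lemma}
\begin{proof}
Let $h=y-x$ and $e=f-T_y$. The coordinates of $h$ are independent and centered, with variances $v_j/32$. Substituting $z-x=h+(z-y)$ in the expansion of $f$ gives
\[e(z)=\sum_Sa_S\sum_{U\subseteq S,\ |U|>D}h^{S\setminus U}(z-y)^U.\]
At $z=x$ we have $z-y=-h$. Hence
\[e(x)=\sum_{|S|>D}a_S\beta_S\,h^S,\qquad \partial_je(x)=\sum_{S\ni j,\ |S|>D}a_S\beta_{S,j}\,h^{S\setminus\{j\}},\]
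where $\beta_S$ and $\beta_{S,j}$ are non--random integers with $|\beta_S|\le2^{|S|}$ and $|\beta_{S,j}|\le2^{|S|-1}$. Distinct monomials in $h$ are orthogonal, so
\[\bbe\,e(x)^2\le\sum_{|S|>D}a_S^2v^S\,8^{-|S|},\qquad
\bbe\|\nabla e(x)\|_x^2\le\sum_{|S|>D}a_S^2v^S\,|S|\,8^{-(|S|-1)}.\]
By \eqref{parseval} and the inequality $|S|\le2^{|S|-1}$, both sums are at most $4^{-D}$. The lemma follows by the Cauchy--Schwarz inequality.
\end{proof}

We write $f'$ for the Jacobian matrix of a map $f$, and we use two classical facts. The \emph{area formula} \cite[Chapter 3]{EG} says that a $C^1$ map $P$ from an open subset of $\bbr^r$ to $\bbr^r$ satisfies
\begin{equation}\label{area}
\int_{P^{-1}(B)}|\det P'|=\int_B\#P^{-1}(b)\textd b
\end{equation}
for every Borel set $B$. \emph{B\'ezout's theorem} \cite[Section 11.5]{BCR} says that $r$ polynomial equations of degree at most $D$ in $r$ real unknowns have at most $D^r$ solutions with nonsingular Jacobian. Almost every $b$ is a regular value, so for a polynomial map $P$ of degree at most $D$ the two facts give
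\begin{equation}\label{bezout}
\int_{P^{-1}(B)}|\det P'|\le D^r\vol(B).
\end{equation}

The next proposition extends \eqref{bezout} to bounded multi--affine maps of any degree. It allows an error in the Jacobian, which will be needed in Section~\ref{sec-alg}.

\begin{proposition}\label{jacobian}
Let $f:[-1,1]^d\to[-1,1]^d$ be multi--affine, let $b\in\bbr^d$ and $0<\sigma\le1$, and let $D\ge\min\{d,\log(2/\sigma)\}$ be a positive integer. Let $J_f(x)$ be the maximum of $|\det(f'(x)+E)|$ over all matrices $E$ whose rows have Euclidean norm at most $\sigma$. Let $X=\{x\in(-1,1)^d:\|f(x)-b\|_\infty\le2\sigma\}$. Then
\[\int_XJ_f\le(7000\,D\sigma)^d.\]
\end{proposition}
\begin{proof}
Let $Y$ be the set of averages of $32$ sign vectors, so that $|Y|=33^d$. For $y\in Y$ let $T_y=(T_{y,1},\dots,T_{y,d})$ consist of the Taylor polynomials of degree $D$ of the components of $f$ at $y$, and put
\[e_{y,i}(x)=|f_i(x)-T_{y,i}(x)|+\|\nabla f_i(x)-\nabla T_{y,i}(x)\|_x.\]
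For every $x\in X$ there is $y\in Y$ with $\sum_ie_{y,i}(x)\le d\sigma$. If $D\ge d$ this holds because $T_y=f$, and otherwise it follows from Lemma~\ref{taylor} and linearity of expectation. Rounding up, we find positive integers $k_1,\dots,k_d$ with $\sum_ik_i\le2d$ and $e_{y,i}(x)\le k_i\sigma$. There are $\binom{2d}{d}\le4^d$ such vectors $k$. Thus $X$ is covered by at most $(33\cdot4)^d$ sets
\[X_{y,k}=\{x\in X: e_{y,i}(x)\le k_i\sigma\text{ for all }i\}.\]

Fix $y$ and $k$, write $T=T_y$, and let $x\in X_{y,k}$. Then
\begin{equation}\label{box}
|T_i(x)-b_i|\le(k_i+2)\sigma\quad\text{for all }i.
\end{equation}
Moreover, for every $E$ as in the statement, $f'(x)+E=T'(x)+R$, where row $i$ of $R$ has $\|\cdot\|_x$--norm at most $(k_i+1)\sigma$. We have
\[\det(T'+R)=\sum_{|I|=|U|}\pm\det T'_{I,U}\,\det R_{I^c,U^c},\]
where $I$ ranges over sets of rows and $U$ over sets of columns. The sum has at most $4^d$ terms. Multiply column $j$ of $R$ by $\sqrt{v_j}$ and apply Hadamard's inequality. This gives
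\begin{equation}\label{expansion}
J_f(x)\le\sum_{|I|=|U|}|\det T'_{I,U}(x)|\ \prod_{i\notin I}(k_i+1)\sigma\ \prod_{j\notin U}(1-x_j^2)^{-1/2}.
\end{equation}

Consider one term of \eqref{expansion}. Fix the coordinates outside $U$ and integrate over those in $U$. By \eqref{box} and \eqref{bezout}, applied to the polynomials $(T_i)_{i\in I}$, the determinant contributes at most $D^{|I|}\prod_{i\in I}2(k_i+2)\sigma$. Each of the remaining coordinates contributes $\int_{-1}^1(1-t^2)^{-1/2}\textd t=\pi$. So the integral of the term over $X_{y,k}$ is at most
\[(\pi D\sigma)^d\prod_i(k_i+2)\le(4\pi D\sigma)^d,\]
where we used the inequality between the arithmetic and geometric means. Summing over $y$, $k$, $I$ and $U$ gives the bound $(33\cdot16\cdot4\pi\,D\sigma)^d\le(7000\,D\sigma)^d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{yes}]
Fix a nonempty set $S_i$ of strategies for every player $i$, and let $d=\sum_i(|S_i|-1)$. We claim that the expected number of equilibria with these supports is at most $(3500\,\ell)^d$. This is clear if $d=0$, so assume that $d\ge1$.

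List the elements of $S_i$ as $a^1,\dots,a^r$. Let player $i$ toss $r-1$ independent signs. She plays $a^j$ if the $j$-th sign is the first one that equals $+1$, and she plays $a^r$ if there is no such sign. The means of all the signs form a point $x\in(-1,1)^d$, and these points correspond bijectively to the mixed profiles with the given supports.

Choose $a_i\in S_i$. For $a\in S_i\setminus\{a_i\}$, let $f_{i,a}(x)$ be the expected payoff in $G$ of $a$ minus that of $a_i$. These $d$ functions are multi--affine and bounded by $1$. An equilibrium of $G^\xi$ with the given supports satisfies
\[f_{i,a}(x)=\xi_{i,a_i}-\xi_{i,a}\quad\text{for all }i\text{ and all }a\in S_i\setminus\{a_i\}.\]
Conditionally on the bonuses $\xi_{i,a_i}$, the vector on the right is uniform in a cube $B$ of side $2\sigma$. By \eqref{area} and Proposition~\ref{jacobian} with $D=\ell$, the expected number of solutions is
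\[(2\sigma)^{-d}\int_{f^{-1}(B)}|\det f'|\le(3500\,\ell)^d.\]
This proves the claim. Since $d\le n(m-1)$ and there are at most $2^{nm}\le4^{n(m-1)}$ choices of supports, the theorem follows.
\end{proof}

\section{Proof of Theorem~\ref{no}}\label{sec-no}

We divide the players into small groups and let each group play a game of the type introduced by McKelvey and McLennan \cite{MM}. The point to be checked is that the equilibria of a group of $d$ players tolerate bonuses of size exponentially small in $d$.

\begin{lemma}\label{group}
Let $d\ge2$ and $\sigma\le(25m)^{-d}$. There is $G\in\cG(d,m)$ such that $G^\xi$ has at least $(d!/3)^{m-1}$ equilibria for every $\xi\in[-\sigma,\sigma]^{dm}$.
\end{lemma}
\begin{proof}
Let $x_{j,a}$ be the probability that player $j$ plays $a$. Put $\alpha_i=(i-\frac12)/(dm)$ for $1\le i\le d$, and
\[g_{i,a}(x)=\prod_{j\ne i}(x_{j,a}-\alpha_i)\in[-1,1].\]
Player $i$ receives $(1+g_{i,a})/2$ from each strategy $a<m$, and $1/2$ from strategy $m$. A mixed profile is an equilibrium of $G^\xi$ if
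\begin{equation}\label{indifferent}
g_{i,a}(x)=2(\xi_{i,m}-\xi_{i,a})\quad\text{for all }i\text{ and all }a<m.
\end{equation}
The right--hand sides have absolute value at most $4\sigma$. The equations for different values of $a$ involve disjoint sets of variables.

Fix $a<m$ and a permutation $\pi$ of $\{1,\dots,d\}$ with no fixed point. Consider the box
\[B_\pi=\Bigl\{(x_{j,a})_j:\ |x_{j,a}-\alpha_{\pi(j)}|\le\frac1{3dm}\text{ for all }j\Bigr\}\subset(0,1/m)^d.\]
Distinct permutations give disjoint boxes. Fix $i$ and let $j=\pi^{-1}(i)$, so that $j\ne i$. For $l\ne i,j$, the factor $x_{l,a}-\alpha_i$ has constant sign on $B_\pi$, and its absolute value is at least $2|\pi(l)-i|/(3dm)$. Therefore $g_{i,a}$ has opposite signs on the two faces $x_{j,a}=\alpha_i\pm1/(3dm)$. On these faces
\[|g_{i,a}|\ge\frac1{3dm}\prod_{r\ne i}\frac{2|r-i|}{3dm}
=\frac{2^{d-1}(i-1)!\,(d-i)!}{(3dm)^d}\ge\frac{(d-1)!}{(3dm)^d}\ge\frac{(3em)^{-d}}{d}>4\sigma.\]
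In the first inequality we inserted the factor with $r=\pi(i)$, which is at most $1$. In the last one we used $4d\le3^d$ and $9e<25$.

The Poincar\'e--Miranda theorem \cite{Kul} says that a continuous map from a box in $\bbr^d$ to $\bbr^d$ has a zero if its $d$ components take opposite signs on the $d$ respective pairs of opposite faces. Hence the equations \eqref{indifferent} for the given $a$ have a solution in $B_\pi$. There are at least $d!/3$ permutations with no fixed point, and we may choose one separately for each $a<m$. Since $\sum_{a<m}x_{j,a}<1$, every such choice yields a mixed profile, and these profiles are distinct equilibria.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{no}]
Let $d=\min\{n,\lfloor\log(1/\sigma)/\log(25m)\rfloor\}$. Then $\ell\le C_m\max\{d,1\}$, where $C_m$ depends only on $m$. If $d\le1$, the existence of one equilibrium proves the theorem for $c\le1/C_m$.

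Otherwise write $n=qd+r$ with $0\le r<d$. Form $q$ groups of size $d$ and one of size $r$, and let each group with at least two members play the game of Lemma~\ref{group}. A single leftover player receives a constant payoff. The number of equilibria is at least the $(m-1)$-th power of
\[\Bigl(\frac{d!}{3}\Bigr)^q\frac{r!}{3}\ge\frac{d^n}{(3e^d)^{q+1}}\ge\Bigl(\frac{d}{3e^2}\Bigr)^n.\]
The first inequality uses $p!\ge d^pe^{-d}$ for $p=d$ and $p=r$. The second uses $q+1\le n$ and $d(q+1)\le2n$. So we may take $c=1/(3e^2C_m)$.
\end{proof}

\section{Finding an equilibrium}\label{sec-alg}

In this section we prove Theorem~\ref{algorithm} for $m=2$. The algorithm is a classical simplicial homotopy method \cite{Eav,Tod}, applied to the parametrization of equilibria of Kohlberg and Mertens \cite{KM}; see also \cite{GW}. We start it from a random bonus vector, and bound the length of its path by Proposition~\ref{jacobian}.

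Let the strategies be $\pm1$, and describe a mixed profile by its mean $x\in[-1,1]^n$. Let $g_i(x)\in[-1,1]$ be the payoff of player $i$ from $+1$ minus her payoff from $-1$. Put
\[\sigma=\ep/2,\qquad D=\lceil\log(2/\sigma)\rceil,\qquad \eta=1/\lceil(n+2)^2/\sigma\rceil.\]
For $w=(z,t)\in\Omega=[-3,3]^n\times[-1,1]$, let $x$ be the point of $[-1,1]^n$ nearest to $z$, and define
\[F_i(x,t)=\frac{1+t}2\,g_i(x)+\frac{1-t}2,\qquad H_i(w)=z_i-x_i-F_i(x,t).\]
The functions $F_i$ are multi--affine and bounded by $1$. If $\|H(z,1)\|_\infty\le\ep$ then $x$ is a well--supported $\ep$--equilibrium. Indeed, $g_i(x)>\ep$ forces $z_i>x_i$ and hence $x_i=1$, and similarly $g_i(x)<-\ep$ forces $x_i=-1$.

Call the coordinate $z_i$ \emph{clipped} if $|z_i|>1$. The other coordinates, including $t$, are \emph{free}. The hyperplanes $z_i=\pm1$ cut $\Omega$ into $3^n$ \emph{regions}. On each region $H$ is multi--affine, its first and second partial derivatives are bounded by $1$, and the column of $H'$ that belongs to a clipped $z_i$ is the $i$-th unit vector.

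Divide $\Omega$ into cubes of side $\eta$. Each cube lies in one region, and each $H_i$ varies on it by at most $(n+1)\eta\le\sigma$. Divide each cube into $(n+1)!$ simplices by Kuhn's triangulation. Thus the vertices $w_0,\dots,w_{n+1}$ of a simplex are visited by increasing the coordinates by $\eta$, one at a time, in some order. Let $\hat H$ be the map that is affine on each simplex and agrees with $H$ at the vertices.

Draw $\xi$ uniformly from $[-\sigma,\sigma]^n$, and call an $n$--dimensional face $\tau$ a \emph{door} if $\xi\in\hat H(\tau)$. Almost surely $\xi$ is not in the image of any face of lower dimension. In that case every simplex has either no door or exactly two, and one is computed from the other by a pivot step \cite{Eav,Tod}. On the side $z_i=\pm3$ of $\Omega$ we have $\pm\hat H_i\ge1$, so there is no door there. On the side $t=-1$ we have $\hat H_i=z_i-x_i-1$, so there is exactly one door, the one containing the point with $z_i=2+\xi_i$ for all $i$.

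The algorithm enters through this door and walks from door to door. It never repeats a door, so it leaves $\Omega$ through the side $t=1$. There it finds $z$ with $\hat H(z,1)=\xi$. Then $\|H(z,1)\|_\infty\le2\sigma=\ep$, and the algorithm outputs $x$.

\begin{proposition}\label{doors}
The expected number of doors is at most $2(n+2)^3\eta^{-1}(10500\,D)^n$.
\end{proposition}
\begin{proof}
Let $W=\{w\in\Omega:\|H(w)\|_\infty\le2\sigma\}$. A face can be a door only if the cubes that contain it lie in $W$. Consider a simplex in such a cube $Q$. Let $A$ be the $n\times(n+1)$ matrix whose columns are the vectors $(H(w_l)-H(w_{l-1}))/\eta$, arranged by the coordinate that changes. Let $A^{(j)}$ be $A$ without column $j$.

A facet $\tau$ omits one vertex. The differences of $H$ between its consecutive vertices are $\eta$ times the columns of $A$, with one column dropped or two columns replaced by their sum. Therefore
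\begin{equation}\label{volume}
\vol\hat H(\tau)\le\frac{\eta^n}{n!}\sum_{j=1}^{n+1}|\det A^{(j)}|.
\end{equation}
Each entry of $A$ is the value of the corresponding entry of $H'$ at some point of $Q$. So for every $w$ in the interior of $Q$, the rows of $A-H'(w)$ have Euclidean norm at most $(n+1)^{3/2}\eta\le\sigma$. The clipped columns of $A$ are exactly unit vectors.

Fix a region $\Omega_0$ and a coordinate $j$. Let $P$ be the set of clipped coordinates other than $j$, and let $d=n-|P|$. For each value of coordinate $j$, regard $f=(F_i)_{i\notin P}$ as a function of the $d$ free coordinates other than $j$. Let $J^{(j)}(w)$ be the value of $J_f$ at $w$, and let $J^{(j)}=1$ if $d=0$. Expanding along the unit columns shows that
\begin{equation}\label{minor}
|\det A^{(j)}|\le J^{(j)}(w)\quad\text{for all }w\text{ in the interior of }Q,\text{ whenever }Q\subseteq\Omega_0.
\end{equation}

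On $W\cap\Omega_0$ we have $\|f-b\|_\infty\le2\sigma$, where $b_i=z_i-x_i$ for $i\notin P$. This number is zero unless $i=j$, so $b$ depends only on coordinate $j$. Moreover, once the coordinates outside $P$ are fixed, each $z_i$ with $i\in P$ is confined to an interval of length $4\sigma$, and $J^{(j)}$ does not depend on it. Coordinate $j$ ranges over an interval of length $2$. Hence, by Proposition~\ref{jacobian},
\begin{equation}\label{region}
\int_{W\cap\Omega_0}J^{(j)}\le2(4\sigma)^{|P|}(7000\,D\sigma)^d\le2(7000\,D\sigma)^n.
\end{equation}

The probability that $\tau$ is a door is at most $(2\sigma)^{-n}\vol\hat H(\tau)$. Each cube has volume $\eta^{n+1}$ and contains at most $(n+2)!$ facets. Summing over the $n+1$ values of $j$ and the $3^n$ regions, we conclude from \eqref{volume}, \eqref{minor} and \eqref{region} that the expected number of doors is at most
\[\frac{(n+2)!}{n!}\cdot\frac{1}{\eta\,(2\sigma)^n}\cdot(n+1)\,3^n\cdot2(7000\,D\sigma)^n.\qedhere\]
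\end{proof}

\begin{proof}[Proof of Theorem~\ref{algorithm} for $m=2$]
It remains to work with finite precision. At the cost of a constant factor in $\ep$, we may assume that $\ep$ is a power of $1/2$ and that the payoffs are multiples of $\ep$.

For each $(n-1)$--dimensional face fix a hyperplane that contains its image. The number of these hyperplanes is exponential in a polynomial in $n$ and $\log(1/\ep)$, and the set of doors is constant on each open cell that they cut out. The probability that $\xi$ is within $\|\cdot\|_\infty$--distance $\gamma$ of a given hyperplane is at most $n\gamma/\sigma$. So if we truncate $\xi$ to polynomially many bits, then with probability at least $9/10$ the truncated vector lies in the same open cell as $\xi$.

Run the algorithm with the truncated vector. Restart it if it meets a degenerate pivot, or if the number of steps exceeds ten times the bound of Proposition~\ref{doors}. By Markov's inequality each attempt succeeds with probability at least $4/5$, and every output is a well--supported $\ep$--equilibrium. A step consists of one evaluation of $H$ and one pivot, and takes time $2^n$ times a polynomial in $n$ and $\log(1/\ep)$. Since $\eta^{-1}=O(n^2/\ep)$, the expected time is at most $\ep^{-2}(C\log(4/\ep))^n$.
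\end{proof}

\section{Large strategy sets}\label{sec-many}

We reduce the general case of Theorem~\ref{algorithm} to the case of two strategies by passing to an agent form of the game.

\begin{proof}[Proof of Theorem~\ref{algorithm}]
Replace player $i$ by agents $(i,1),\dots,(i,m-1)$, each of whom chooses to \emph{stop} or to \emph{continue}. The strategy induced for player $i$ is the index of her first agent who stops, or $m$ if none does. Agent $(i,j)$ receives the payoff that player $i$ would get if the agents $(i,j')$ with $j'<j$ all continued, while the remaining agents acted as they do. This defines a game in $\cG(n(m-1),2)$. By Section~\ref{sec-alg} we can find a well--supported $\delta$--equilibrium of this game, with $\delta=\ep/(2m)$, within the required time.

Fix a player $i$. Let $U_a$ be her payoff from strategy $a$ against the mixed strategies induced for her opponents. Let $V_j$ be the expected payoff of agent $(i,j)$, and let $V_m=U_m$. Agent $(i,j)$ gets $U_j$ from stopping and $V_{j+1}$ from continuing. Hence $V_j\ge\max\{U_j,V_{j+1}\}-\delta$, and so $V_1\ge\max_aU_a-m\delta$.

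Suppose that $a$ is induced with positive probability. Each agent $(i,j)$ with $j<a$ continues with positive probability, so $V_{j+1}\ge V_j-\delta$. Also, either $a=m$ or agent $(i,a)$ stops with positive probability, so $U_a\ge V_a-\delta$. It follows that
\[U_a\ge V_1-m\delta\ge\max_{a'}U_{a'}-\ep.\]
Thus the induced profile is a well--supported $\ep$--equilibrium of the original game.
\end{proof}

\end{document}
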